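\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\s}{{\mathbf s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A remark on the box spline and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vergne expressed the difference between the semi-discrete and the continuous convolution with a box spline by means of multiple Bernoulli polynomials. We deduce her formula from one integration by parts on the interval $[0,1]$, in place of Poisson summation. We also prove directly that its terms are piecewise smooth.
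\end{abstract}

\section{Box splines and two convolutions}

Let $\Lambda$ be a lattice in a real vector space $V$ of dimension $n\geq 1$. We identify functions with distributions through the Lebesgue measure for which $V/\Lambda$ has volume $1$. Fix a finite list $X$ of nonzero vectors of $\Lambda$ spanning $V$. Repeated vectors count as different entries of a list.

For a list $Y$ of vectors and $t=(t_a)\in\R^Y$, write $t\cdot Y=\sum_{a\in Y}t_a a$. A bounded measurable function $\phi$ on the cube $[0,1]^Y$ defines a measure $B(Y,\phi)$ on $V$ by
\[
\la B(Y,\phi),\psi\ra=\int_{[0,1]^Y}\phi(t)\,\psi(t\cdot Y)\,dt .
\]
The \textbf{box spline} is $B(Y)=B(Y,1)$. The letter $\psi$ always denotes a compactly supported test function, so sums over $\Lambda$ involving $\psi$ are finite.

A smooth function $f$ on $V$ can be convolved with $B(X)$ in two ways:

$\bullet$ the semi-discrete convolution $B(X)*_d f$ is given by
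\[
\la B(X)*_d f,\psi\ra=\int_{[0,1]^X}\sum_{\lambda\in\Lambda}f(\lambda)\,\psi(\lambda+t\cdot X)\,dt;
\]

$\bullet$ the continuous convolution $B(X)*_c f$ is the usual one. For any list $Y$ and any locally integrable $F$,
\[
\la B(Y)*_c F,\psi\ra=\int_{[0,1]^Y}\int_V F(v)\,\psi(v+u\cdot Y)\,dv\,du .
\]

We write $\partial_a$ for the derivative along $a$, and $(\nabla_aF)(v)=F(v)-F(v-a)$. For sublists $I,J$ of $X$, put $\partial_I=\prod_{a\in I}\partial_a$ and $\nabla_J=\prod_{a\in J}\nabla_a$.

The purpose of this note is a simpler proof of Vergne's formula \cite{V} for $B(X)*_df-B(X)*_cf$, stated below as Theorem \ref{main}. We work on the cube $[0,1]^X$, where the variables separate, and project to $V$ only at the end.

\section{Piecewise smooth images of a cube}

A \emph{wall} is a translate, by an element of $\Lambda$, of a hyperplane spanned by elements of $X$. The \emph{topes} are the connected components of the complement of the walls. They are bounded, since $X$ contains a basis.

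\begin{definition}
A distribution is \emph{piecewise smooth} relative to $(X,\Lambda)$ if it is a locally integrable function which agrees on each tope with a smooth function defined on all of $V$. It is \emph{piecewise polynomial} if these smooth functions can be taken to be polynomials.
\end{definition}

Both classes are preserved by translations from $\Lambda$ and by locally finite linear combinations. The next lemma gives all the regularity we need. Its proof adapts the use of Stokes' theorem by de Boor and H\"ollig \cite{BH}.

\begin{lemma}\label{cube}
Let $Y$ be a list of vectors taken from $X$, with repetitions allowed, which spans $V$. If $\phi$ is a smooth (resp.\ polynomial) function on $\R^Y$, then $B(Y,\phi)$ is piecewise smooth (resp.\ piecewise polynomial).
\end{lemma}

\begin{proof}
If $Y$ is a basis, then $B(Y,\phi)$ has density $\phi(t)/|\det Y|$ at the point $t\cdot Y$ for $t\in[0,1]^Y$, and vanishes outside this parallelepiped. The facets of the parallelepiped lie in walls, so the claim holds.

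Otherwise, choose $k\neq0$ with $k\cdot Y=0$. By integrating along $k$, write $\phi=\partial_k\Phi$ with $\Phi$ smooth (resp.\ polynomial). Then $\phi(t)\psi(t\cdot Y)=\partial_k\big(\Phi(t)\psi(t\cdot Y)\big)$, and integration over the cube gives
\[
B(Y,\phi)=\sum_{a\in Y}k_a\Big(\delta_a*B\big(Y\setminus a,\Phi|_{t_a=1}\big)-B\big(Y\setminus a,\Phi|_{t_a=0}\big)\Big).
\]
When $k_a\neq0$, the list $Y\setminus a$ still spans $V$. We conclude by induction on $|Y|$.
\end{proof}

\begin{remark}
The lemma also replaces the assertion in \cite[\S2]{V} that convolution with $B(Y)$ preserves piecewise smoothness, which fails in general. Take $\Lambda=\Z^2$ and $X=[e_1,e_2,e_1+e_2,e_1-e_2]$, and let $b$ be the indicator function of the tope with vertices $(0,0),(1,0),(\frac12,\frac12)$. On the tope with vertices $(1,0),(1,1),(\frac12,\frac12)$, the function $B([e_1])*_cb$ equals $\max(1-2v_2,0)$, which is not smooth there.
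\end{remark}

\section{Multiple Bernoulli series and the sawtooth function}

Let $\Gamma\subset V^*$ be the lattice dual to $\Lambda$. Let $\CR$ be the set of subspaces of $V$ spanned by sublists of $X$, and let $\CR'=\CR\setminus\{V\}$. For $\s\in\CR$, the list $X$ splits into $X\cap\s$ and $X\setminus\s$, and $X\cap\s$ spans $\s$. The \textbf{multiple Bernoulli series} attached to $\s$ is the periodic distribution
\begin{equation}\label{series}
W(X/\s)(v)=\sum_{\gamma}\frac{e^{2i\pi\la v,\gamma\ra}}{\prod_{a\in X\setminus\s}2i\pi\la a,\gamma\ra},
\end{equation}
where $\gamma$ runs over the elements of $\Gamma$ which vanish on $\s$ and on no entry of $X\setminus\s$. In particular $W(X/V)=1$.

Consider the sawtooth function $w(t)=\frac12-t+\lfloor t\rfloor$. For a sublist $Y$ of $X$ and $t\in\R^X$, put
\[
w_Y(t)=\prod_{a\in Y}w(t_a),\qquad W_Y=\sum_{\lambda\in\Lambda}\delta_\lambda*B(X,w_Y).
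\]
On the open cube, $w_Y$ is a polynomial. By Lemma \ref{cube}, $W_Y$ is therefore a periodic, piecewise polynomial function.

\begin{proposition}\label{saw}
If $Y=X\setminus\s$ with $\s\in\CR$, then $W_Y=W(X/\s)$. For every other sublist $Y$, we have $W_Y=0$.
\end{proposition}

\begin{proof}
The Fourier coefficient of $W_Y$ at $\gamma\in\Gamma$ is
\[
\int_{[0,1]^X}w_Y(t)\,e^{-2i\pi\la t\cdot X,\gamma\ra}dt,
\]
a product of integrals in one variable. Put $m=\la a,\gamma\ra\in\Z$. The factor of an entry $a\in Y$ is $1/(2i\pi m)$ if $m\neq0$, and $0$ if $m=0$. The factor of an entry $a\notin Y$ is $0$ if $m\neq0$, and $1$ if $m=0$.

So the coefficient vanishes unless $Y$ consists exactly of the entries on which $\gamma$ is nonzero. This condition forces $Y=X\setminus\s$, where $\s$ is the span of $X\setminus Y$. For such a $Y$, the coefficients are those of \eqref{series}.
\end{proof}

In particular $W(X/\s)$ is piecewise polynomial, a result of Szenes \cite{S} (a proof by partial fractions is in \cite[\S5]{BV}). The representation of these series by integrals of one-variable Bernoulli functions is not new: Proposition \ref{saw} is essentially a distributional form of a special case of a formula of Komori, Matsumoto and Tsumura \cite[Proposition 4.1]{KMT}.

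\section{Vergne's formula}

\begin{theorem}[{Vergne \cite[\S4]{V}}]\label{main}
For every smooth function $f$ on $V$,
\begin{multline*}
B(X)*_df-B(X)*_cf\\
=\sum_{\s\in\CR'}\ \sum_{I\sqcup J=X\setminus\s}(-1)^{|I|}\,
B\big((X\cap\s)\sqcup I\big)*_c\big(W(X/\s)\,\partial_I\nabla_Jf\big).
\end{multline*}
Each term is piecewise smooth relative to $(X,\Lambda)$, and is piecewise polynomial if $f$ is a polynomial.
\end{theorem}

We first compare the two proofs. Following Dahmen and Micchelli \cite{DM}, Vergne starts from Poisson summation. She splits $\Gamma$ into strata and writes the sum over each stratum as a derivative of a Bernoulli series (see also \cite[Theorem 6.1]{BV}). She then redistributes the derivatives with the Leibniz rule and the differential equations of the box spline, and relies on Szenes' result for regularity.

Here the terms come from multiplying out the three-term identity \eqref{one}, which is the classical Euler--Maclaurin identity of order one. Applying that identity in each coordinate is a standard device. The observation of this note is that the resulting identity on the cube projects, term by term, onto Vergne's formula. Fourier series enter only through Proposition \ref{saw}, to match the definition \eqref{series}.

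\begin{proof}
Let $0<t<1$. On $[0,1]$, the function $u\mapsto w(t-u)$ has slope $1$, jumps by $-1$ at $u=t$, and equals $w(t)$ at both ends. Integration by parts thus gives, for any smooth $F$,
\begin{equation}\label{one}
\begin{split}
F(v-ta)={}&\int_0^1F(v-ua)\,du+w(t)\,(\nabla_aF)(v)\\
&-\int_0^1w(t-u)\,(\partial_aF)(v-ua)\,du .
\end{split}
\end{equation}
This writes a translation as a sum of three convolution operators. Now let $t\in(0,1)^X$, and compose the translations by $t_aa$ for all $a\in X$. In expanding the product, let $K$, $J$, $I$ list the entries for which the first, second, third operator is chosen. We obtain
\begin{equation}\label{many}
f(v-t\cdot X)=\sum_{K\sqcup I\sqcup J=X}(-1)^{|I|}\int w_{I\sqcup J}(t-u)\,(\partial_I\nabla_Jf)(v-u\cdot X)\,du,
\end{equation}
where $u$ runs over $[0,1]^{K\sqcup I}$, with $u_a=0$ for $a\in J$.

Put $v=\lambda+t\cdot X$, multiply by $\psi(\lambda+t\cdot X)$, sum over $\lambda\in\Lambda$, and integrate in $t$. The left side becomes $\la B(X)*_df,\psi\ra$. With $Y=I\sqcup J$ and $p=\partial_I\nabla_Jf$, a term on the right becomes $(-1)^{|I|}$ times
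\[
\int\!\!\int_{[0,1]^X}\Big(\sum_{\lambda}w_Y(t-u)\,p\big(\lambda+(t-u)\cdot X\big)\,\psi(\lambda+t\cdot X)\Big)\,dt\,du .
\]
As $X\subset\Lambda$, the sum in parentheses is $\Z^X$-periodic in $t$. We may therefore replace $t$ by $t+u$, which gives
\begin{equation}\label{term}
\int\!\!\int_{[0,1]^X}\sum_{\lambda}w_Y(t)\,p(\lambda+t\cdot X)\,\psi(\lambda+t\cdot X+u\cdot X)\,dt\,du .
\end{equation}
By the definition of $W_Y$, this is $\la B(K\sqcup I)*_c(W_Y\,p),\psi\ra$. By Proposition \ref{saw}, only the terms with $Y=X\setminus\s$ and $K=X\cap\s$ remain, and the term $\s=V$ is $B(X)*_cf$. This proves the formula.

Finally, \eqref{term} exhibits each term as a locally finite sum of lattice translates of measures $B(Z,\phi_\lambda)$. Here $Z$ is the concatenation of $X$, $K$ and $I$, and $\phi_\lambda(t,u)=p(\lambda+t\cdot X)\prod_{a\in Y}(\frac12-t_a)$. Lemma \ref{cube} gives the regularity of these terms, and also that of $B(X)*_df=\sum_\lambda f(\lambda)\,\delta_\lambda*B(X)$.
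\end{proof}

As in \cite{V}, the theorem contains the following result of Dahmen and Micchelli.

\begin{corollary}
Let $f$ be a polynomial such that $\partial_Yf=0$ whenever $X\setminus Y$ does not span $V$. Then $B(X)*_df=B(X)*_cf$.
\end{corollary}

\begin{proof}
For $\s\in\CR'$ and $I\sqcup J=X\setminus\s$, we have $\partial_I\nabla_Jf=B(J)*_c\partial_{X\setminus\s}f=0$.
\end{proof}

\section{Characters of the lattice and semi-discrete convolution}

The same argument gives Vergne's twisted formula. Fix $G\in V^*$, and write $g^\lambda=e^{2i\pi\la\lambda,G\ra}$ for $\lambda\in\Lambda$. Put
\[
(\nabla^g_aF)(v)=F(v)-g^{-a}F(v-a),\qquad \nabla_J^g=\prod_{a\in J}\nabla^g_a .
\]
Let $\CR(g)$ be the set of $\s\in\CR$ on which some element of $G+\Gamma$ vanishes. Define $W(X/\s,g)$ by the series \eqref{series}, with $G+\Gamma$ in place of $\Gamma$.

\begin{theorem}[{Vergne \cite[\S5]{V}}]
Let $h$ be smooth, and let $f(v)=e^{2i\pi\la v,G\ra}h(v)$. Then
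\[
B(X)*_df=\sum_{\s\in\CR(g)}\ \sum_{I\sqcup J=X\setminus\s}(-1)^{|I|}\,
B\big((X\cap\s)\sqcup I\big)*_c\big(W(X/\s,g)\,\partial_I\nabla^g_Jh\big),
\]
and each term is piecewise smooth relative to $(X,\Lambda)$.
\end{theorem}

\begin{proof}
Put $w^g_a=w$ if $g^a=1$, and $w^g_a(t)=(g^a)^{\lfloor t\rfloor}/(1-g^{-a})$ otherwise. In both cases $w^g_a(t+1)=g^aw^g_a(t)$. In the second case $w^g_a$ is a step function with jump $1$ at the origin, so \eqref{one} holds with $w^g_a$ and $\nabla_a^g$, and without its first term. Hence \eqref{many} holds for $h$, with $w^g_Y(t)=\prod_{a\in Y}w^g_a(t_a)$ and $\nabla^g_J$, the sum being restricted to lists $K$ on which $g^a=1$.

Proceed as before, multiplying now by $g^\lambda\psi(\lambda+t\cdot X)$. The sum over $\lambda$ is still periodic in $t$: raising $t_a$ by $1$ multiplies $w^g_Y$ by $g^a$, and this factor is absorbed by taking $\lambda+a$ as the summation variable. We obtain the terms
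\[
(-1)^{|I|}B(K\sqcup I)*_c\big(W^g_Y\,\partial_I\nabla^g_Jh\big),\qquad
W^g_Y=\sum_\lambda g^\lambda\,\delta_\lambda*B(X,w^g_Y),
\]
with $Y=I\sqcup J$. They are piecewise smooth by Lemma \ref{cube}, since $w^g_Y$ is a polynomial on the open cube.

The function $e^{-2i\pi\la v,G\ra}W^g_Y(v)$ is periodic. With $\xi=G+\gamma$, its Fourier coefficient at $\gamma$ is $\int_{[0,1]^X}w^g_Y(t)e^{-2i\pi\la t\cdot X,\xi\ra}dt$. If $g^a=1$, then $\la a,\xi\ra\in\Z$, and the factor of $a$ is as in Proposition \ref{saw}. If $g^a\neq1$, then $a\in Y$, $\la a,\xi\ra\neq0$, and the factor is $1/(2i\pi\la a,\xi\ra)$. So $W^g_Y=W(X/\s,g)$ if $Y=X\setminus\s$ with $\s\in\CR(g)$, and $W^g_Y=0$ otherwise. Every $\s\in\CR(g)$ does occur, because $g^a=1$ for all $a\in X\cap\s$.
\end{proof}

\end{document}
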